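\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Real}{\operatorname{Re}}

\title{Optimal goodness-of-fit testing among all symmetric functions of the sample spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic power envelope of all tests of uniformity that are symmetric in the simple, or disjoint higher-order, sample spacings. The alternatives are at distance $n^{-1/4}$ from the null hypothesis, and no smoothness is required of them or of the tests. We show that the likelihood ratio of the unordered spacings is locally asymptotically normal, with an explicit score built from the autocorrelation of the alternative density. Against every fixed bounded direction, Greenwood's test is asymptotically most powerful among all symmetric tests, and is essentially the only such test. This was previously known within special classes of statistics, whereas results on arbitrary symmetric tests stopped at the scale $n^{-1/2}$. Against alternatives oscillating at the scale of the spacings, Greenwood's test is not optimal, and we give the test that is. The proofs use a non-asymptotic Hellinger bound between an unordered adapted sequence and an i.i.d.\ sample.
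\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 62G10, 62G30, 62G20, 62B15

\tableofcontents

\section{Introduction}\label{sec:intro}

The gaps between consecutive observations have been used to test goodness of fit since Greenwood \cite{G1946} proposed the sum of their squares. Many competitors followed: the sum of their logarithms, their entropy, their Gini index, the largest gap, and distances between their empirical distribution and the exponential law; see \cite{P1965} for the early history. All these statistics ignore the order in which the gaps occur. The basic question about such \emph{symmetric} tests is how much power they can have, and which of them has the most.

The accepted answer is that they detect densities $1+n^{-1/4}h$, that they detect nothing closer, and that Greenwood's test is the best. It is often quoted for the whole class, as in \cite{JT1985}, but the proofs proceed by computing the limit law of a statistic of a prescribed form. Sums of a function of the spacings were treated in \cite{SR1970}, their empirical process in \cite{RS1975}, disjoint $m$-spacings in \cite{DP1979,JZT1989}, and second-order $U$-statistics in \cite{TJ2012,SM2021}. The recent account \cite{M2025} establishes the optimality of Greenwood's test among sum-functions, for a continuously differentiable direction $h$. Arguments of this kind cannot exclude a better symmetric statistic of another form.

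Much less is known about the whole class. Chibisov \cite{C1961} averaged the likelihood ratio over the permutations of the spacings to show that symmetric tests have trivial power at the scale $n^{-1/2}$. Lockhart \cite[Theorem~9]{L2016}, who questions a step of that argument, obtained the conclusion for $h$ in compact subsets of $L^2$. This is the closest earlier result. For the analogous problem in exponential families, \cite[Section~3.1]{L2016} derives the form of the averaged likelihood ratio heuristically, and points out that the permutation central limit theorem does not give the convergence of moment generating functions needed to justify it. The method used there instead requires contiguity, which fails at the scale $n^{-1/4}$: the log-likelihood ratio of the full sample is then of order $n^{1/2}$. We know of no result that bounds the power of all symmetric tests between these two scales, or at the critical one.

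We solve this problem for simple spacings, and for disjoint spacings of fixed or slowly growing order. Although the laws of the samples are asymptotically singular, the laws of the unordered spacings are contiguous, and we find their likelihood ratio. The optimality of Greenwood's test among all symmetric tests follows, for every fixed bounded measurable direction. Since the expansion allows the direction to depend arbitrarily on $n$, it also shows where the accepted answer is wrong: for rapidly oscillating densities, another symmetric test is strictly more powerful.

The main tool compares a dependent sequence, once its order is forgotten, with an independent one. It builds on the soft local time method of Popov and Teixeira \cite{PT2015} and on its refinement by de Bernardini, Gallesco and Popov \cite{BGP2018}. The latter authors obtain such a comparison, uniformly in the length of the sequence, for regenerating Markov chains with H\"older continuous transition densities on a compact space. In our problem the law of the next spacing depends on the current position, which never regenerates, through a function that may be discontinuous. We therefore prove a bound for general adapted sequences, at the price of a logarithmic factor. For independent, non-identically distributed variables, related comparisons are given in \cite{HNW2024}.

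Section~\ref{sec:model} describes the testing problem and the alternatives. Section~\ref{sec:lan} states the expansion of the likelihood ratio, and Section~\ref{sec:tests} draws its consequences for optimal testing. Section~\ref{sec:conclusion} indicates what remains open. The general Hellinger bound, and all the proofs, form the Appendix.

Throughout, $C$ is a constant that does not depend on $n$ and may change between occurrences. We write $x_n=\Ot(y_n)$ if $|x_n|\le n^{o(1)}y_n$, uniformly in any other variable involved. The norms $\|\cdot\|_p$ refer to the Lebesgue measure, $\Phi$ is the standard normal distribution function, $\alpha\in(0,1)$ is the level, and $z=\Phi^{-1}(1-\alpha)$. The squared Hellinger distance is $H^2(P,Q)=\int(\sqrt{\dd P}-\sqrt{\dd Q})^2$. For a measure $P$ on a product space, $\Sym P$ is its average over all permutations of the coordinates.

\section{Model setup}\label{sec:model}

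Let $U_{(1)}\le\cdots\le U_{(n)}$ be the order statistics of an i.i.d.\ sample with density $f$ on $[0,1]$, and set $U_{(0)}=0$, $U_{(n+1)}=1$. The null hypothesis is $f\equiv1$. Let $M=n+1=Nm$, with integers $N$ and $m=m_n$. The rescaled disjoint $m$-spacings are
\[
X_j=M\{U_{(jm)}-U_{((j-1)m)}\},\qquad 1\le j\le N,
\]
and $m=1$ gives the simple spacings. We write $\PP_f$ for the law of $X=(X_1,\ldots,X_N)$, and $\PP_0$ when $f\equiv1$. A \emph{symmetric test} is any measurable function $\varphi(X)\in[0,1]$ that is invariant under permutations of the $X_j$. Since $\PP_0$ is exchangeable, such a test satisfies
\begin{equation}\label{eq:R}
\E_f\varphi=\E_0[\varphi R_f],\qquad\text{where}\quad
R_f=\frac1{N!}\sum_{\pi}\frac{\dd\PP_f}{\dd\PP_0}(X_{\pi(1)},\ldots,X_{\pi(N)}).
\end{equation}
Thus $R_f$ is the likelihood ratio of the unordered spacings.

\begin{assumption}[Order of the spacings and alternatives]\label{ass:main}
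\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\log m=o(\log n)$. In particular, $m$ may be any fixed integer.
\item The densities $f_n$ satisfy, for some constants $B,\epsilon>0$ and all large $n$,
\[
\|f_n-1\|_2\le B(nm)^{-1/4},\qquad \|f_n-1\|_\infty\le\delta_n:=n^{-1/6-\epsilon}.
\]
\end{enumerate}
\end{assumption}

Part (ii) holds for $f_n=1+(nm)^{-1/4}h_n$ whenever the measurable functions $h_n$ are uniformly bounded. The bound on the $L^2$ norm alone would not be enough for our results. For example, let $m=1$ and let $f_n$ vanish on an interval of length $2(\log n)/n$ and be constant elsewhere. Then $\|f_n-1\|_2=o(n^{-1/4})$, yet the largest spacing gives a consistent test.

For an integer $r\ge1$, let $\gamma_r(s)=s^{r-1}e^{-s}/(r-1)!$ for $s>0$, and $\gamma_r(s)=0$ otherwise. We write $\gamma=\gamma_m$ and $\nu(\dd s)=\gamma(s)\,\dd s$, and denote by $\|\cdot\|_\nu$ the norm of $L^2(\nu)$. The standardized Greenwood statistic is
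\[
G_n=\frac{\sum_{j=1}^NX_j^2-Nm(m+1)}{\{2Nm(m+1)\}^{1/2}},
\]
and Greenwood's test is $\one\{G_n>z\}$.

\section{The likelihood ratio of the unordered spacings}\label{sec:lan}

Extend $f_n-1$ by zero outside $[0,1]$. Its autocorrelation at the scale of the spacings, and the second primitive of this autocorrelation, are
\[
\rho_n(t)=\sqrt N\int_{\mathbb R}\{f_n(x)-1\}\{f_n(x+t/M)-1\}\,\dd x,\qquad
V_n(s)=\int_0^s(s-t)\rho_n(t)\,\dd t .
\]
The function $\rho_n$ is continuous whatever the regularity of $f_n$. Define
\begin{equation}\label{eq:psi}
\psi_n=\frac{(\gamma V_n)''}{\gamma},\qquad
\sigma_n=\|\psi_n\|_\nu,\qquad
W_n=\frac1{\sqrt N}\sum_{j=1}^N\psi_n(X_j).
\end{equation}

\begin{theorem}[Local asymptotic normality]\label{thm:lan}
Under Assumption~\ref{ass:main}, the sequence $\sigma_n$ is bounded and
\[
\log R_{f_n}=W_n-\sigma_n^2/2+o_{\PP_0}(1).
\]
Along any subsequence on which $\sigma_n\to\sigma$, the statistic $W_n$ converges in law to $\mathcal N(0,\sigma^2)$ under $\PP_0$, and to $\mathcal N(\sigma^2,\sigma^2)$ under $\PP_{f_n}$. The sequences $\PP_0$ and $\Sym\PP_{f_n}$ are mutually contiguous.
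\end{theorem}

The mechanism is the following. Under $f_n$, the conditional law of a spacing given the previous ones is perturbed by a term that is linear in $f_n-1$. These terms cancel when averaged over the positions. Theorem~\ref{thm:abstract} in Appendix~\ref{app:abstract} shows that the unordered sequence depends essentially on the average law only. What remains is the quadratic term, which is $N^{-1/2}\psi_n$.

\begin{remark}
Theorem~\ref{thm:lan} makes Le Cam's third lemma available at the scale $n^{-1/4}$. The limit law of any symmetric statistic under $f_n$ can be read from its joint limit law with $W_n$ under the null hypothesis.
\end{remark}

\section{Optimal symmetric tests}\label{sec:tests}

We say that a sequence of tests has asymptotic level $\alpha$ if $\limsup_n\E_0\varphi_n\le\alpha$.

\subsection{The power envelope}

\begin{corollary}[Power envelope]\label{cor:envelope}
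Let Assumption~\ref{ass:main} hold. Every sequence of symmetric tests of asymptotic level $\alpha$ satisfies
\begin{equation}\label{eq:envelope}
\E_{f_n}\varphi_n\le\Phi(\sigma_n-z)+o(1).
\end{equation}
If $\liminf_n\sigma_n>0$, the test $\varphi_n^*=\one\{W_n>\sigma_nz\}$ has asymptotic level $\alpha$ and attains this bound, and any other such sequence of symmetric tests satisfies $\E_0|\varphi_n-\varphi_n^*|\to0$. Greenwood's test has asymptotic level $\alpha$ and power
\[
\Phi(\mu_n-z)+o(1),\qquad\text{with}\quad \mu_n=\Bigl\{\frac2{m(m+1)}\Bigr\}^{1/2}\int V_n\,\dd\nu .
\]
\end{corollary}

Since the sequence $f_n$ is arbitrary, the remainder in \eqref{eq:envelope} is uniform over the densities allowed by Assumption~\ref{ass:main}, for given $B$ and $\epsilon$.

\subsection{Optimality of Greenwood's test}

\begin{corollary}[Greenwood's test is best]\label{cor:greenwood}
Let $\log m=o(\log n)$, and consider densities $f_n=1+(nm)^{-1/4}h_n$, where the $h_n$ lie in a compact subset of $L^2[0,1]$ and $\|h_n\|_\infty=O(n^c)$ for some $c<1/12$. Then
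\[
\log R_{f_n}=\sigma_nG_n-\sigma_n^2/2+o_{\PP_0}(1),\qquad
\sigma_n=\Bigl(\frac{m+1}{2m}\Bigr)^{1/2}\|h_n\|_2^2+o(1).
\]
Every sequence of symmetric tests of asymptotic level $\alpha$ satisfies
\[
\E_{f_n}\varphi_n\le\PP_{f_n}(G_n>z)+o(1).
\]
If equality holds for one such sequence $h_n$ with $\liminf_n\|h_n\|_2>0$, then $\E_0|\varphi_n-\one\{G_n>z\}|\to0$.
\end{corollary}

The value of $\sigma_n$ agrees with the known efficacy of Greenwood's test for smooth directions; see \cite[Corollary~2.1]{M2025}. The new content is that $G_n$ is asymptotically sufficient for the unordered spacings, so that no symmetric function of them can do better.

\begin{remark}
The conclusions on power also hold for densities $f_n=1+(nm)^{-1/4}h$ with a fixed $h\in L^p$, $p>8$. Choose $c<1/12$ with $c(p-2)>1/2$, and replace $h$ by the centered version of $h\one\{|h|\le n^c\}$. This changes the law of the sample by $O(n^{1/2-c(p-2)})=o(1)$ in squared Hellinger distance.
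\end{remark}

\subsection{Arbitrary directions and oscillating alternatives}

For simple spacings, the envelope has a bound that depends on the $L^2$ distance alone.

\begin{corollary}[Simple spacings]\label{cor:simple}
Let $m=1$ and let Assumption~\ref{ass:main} hold.
\begin{enumerate}[label=(\roman*)]
\item Every sequence of symmetric tests of asymptotic level $\alpha$ satisfies
\[
\E_{f_n}\varphi_n\le\Phi\bigl(\sqrt n\,\|f_n-1\|_2^2-z\bigr)+o(1).
\]
In particular, no symmetric test detects any sequence of densities with $\|f_n-1\|_\infty=o(n^{-1/4})$.
\item Let $f_n(x)=1+\sqrt2\,\theta n^{-1/4}\cos(2\pi k_nx)$, with $\theta\ne0$ and integers $k_n$ such that $2\pi k_n/n\to\omega\in(0,\infty)$. Then
\[
\lim_n\mu_n=\frac{\theta^2}{1+\omega^2}\ <\ \theta^2\Bigl(\frac{1+2\omega^2}{1+4\omega^2}\Bigr)^{1/2}=\lim_n\sigma_n .
\]
\end{enumerate}
\end{corollary}

The bound in (i) is attained in the setting of Corollary~\ref{cor:greenwood}. The loss in (ii) can be large. With $\alpha=0.05$, $\theta^2=3$ and $\omega=3$, the limiting power is about $0.09$ for Greenwood's test and about $0.69$ for $\varphi_n^*$.

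\section{Conclusion}\label{sec:conclusion}

The classical claims about symmetric spacings tests hold for the entire class of such tests: the detection scale is $n^{-1/4}$ for spacings of fixed order, and Greenwood's statistic is optimal against every fixed bounded direction. For general sequences of alternatives the optimal statistic is still a sum of a function of the spacings, but the function depends on the autocorrelation of the density.

Two cases are not covered. The first is that of orders $m$ growing like a power of $n$. The second is that of overlapping spacings, for which optimality of the sum of squares remains known only within special classes \cite{SM2021,M2025}. Consecutive overlapping spacings are strongly dependent under the null hypothesis itself, so Theorem~\ref{thm:abstract} does not apply to them.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
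\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

Section~\ref{app:abstract} proves the general Hellinger bound, and Section~\ref{app:null} gathers facts about the null distribution and the score. Section~\ref{app:poisson} applies the bound to the spacings of a Poisson process. Section~\ref{app:main} returns to a sample of fixed size and proves Theorem~\ref{thm:lan}. The corollaries are proved in Section~\ref{app:cor}.

\subsection{A Hellinger bound for unordered adapted sequences}\label{app:abstract}

In this section only, $\nu$ is an arbitrary probability measure on a standard Borel space. Let $Y=(Y_1,\ldots,Y_J)$ be a sequence in that space, adapted to a filtration $(\F_i)$ with $\F_0$ trivial. Assume that $Y_i$ has a jointly measurable conditional density $p_i$ with respect to $\nu$, given $\F_{i-1}$. Define
\[
\bar p=\frac1J\sum_{j=1}^J\E p_j,\qquad
d_i=\E\Bigl[\sum_{j=1}^Jp_j\Bigm|\F_i\Bigr]-\E\Bigl[\sum_{j=1}^Jp_j\Bigm|\F_{i-1}\Bigr],\qquad
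\kappa^2=\max_i\E\|d_i\|_\nu^2 .
\]

\begin{theorem}\label{thm:abstract}
Let $J\ge16$, and assume that $|p_i-1|\le\eta$ everywhere, with $\eta\log J\le1/100$. Then the law $P_Y$ of $Y$ satisfies, for an absolute constant $C$,
\[
H^2\bigl(\Sym P_Y,(\bar p\,\nu)^{\otimes J}\bigr)\le C\bigl\{(\eta^2+\kappa^2)\log J+J^{-1}\bigr\}.
\]
\end{theorem}

Without symmetrization, the corresponding bound would be of order $J\eta^2$. The idea, as with soft local times \cite{PT2015,BGP2018}, is to extract the points of an i.i.d.\ sample one at a time, in an order that imitates the dynamics of $Y$. Each extraction changes the law of the remaining points. We compensate for this change by a small correction spread over all later steps, in the manner of the drift of a Brownian bridge.

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
\textbf{Step 1: the corrected densities.} Let $k_i=J-i+1$ for $i\ge1$, $k_*=\lceil\log_2J\rceil+2$ and $I=J-k_*$. Let $\tau_1,\ldots,\tau_I$ be independent of each other and of $\F_J$, where $\tau_i$ has density $k_i(1-t)^{k_i-1}$ on $(0,1)$. The variables $\beta_i=\tau_i/(1-\tau_i)$ satisfy
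\[
\E\beta_i=\frac1{k_i-1},\qquad \operatorname{Var}\beta_i=\frac{k_i}{(k_i-1)^2(k_i-2)}\le\frac2{(k_i-1)^2}.
\]
Set $q_i=k_i^{-1}\E[\sum_{j\ge i}p_j\mid\F_{i-1}]$ and $b_1=q_1=\bar p$. For $i\le I$, define
\[
b_{i+1}=b_i+\beta_i(q_i-p_i),\qquad g_i=p_i+b_i-q_i,
\]
and let $g_i=b_{I+1}$ for $i>I$. In the description above, $b_i$ is the density of the remaining points and $g_i$ that of the next extracted point. All these functions have $\nu$-integral one, and
\begin{equation}\label{eq:update}
(1-\tau_i)b_{i+1}=b_i-\tau_ig_i,\qquad i\le I.
\end{equation}

Let $\A_i$ be the event that $\tau_j\le1/2$ for all $j\le i$ and $\sum_{j\le i}\tau_j\le2\log J$, with $\A_0$ the sure event. The variable $-\log(1-\tau_i)\ge\tau_i$ is exponential with rate $k_i$. By R\'enyi's representation, $\sum_i\tau_i$ is therefore stochastically smaller than the maximum of $J$ independent standard exponential variables. As $\PP(\tau_i>1/2)=2^{-k_i}$, we get $\PP(\A_I^c)\le2/J$.

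On $\A_{i-1}$, for $i\le I+1$, we have $|b_i-1|\le\eta+8\eta\log J$ and $|g_i-b_i|\le2\eta$. On this event, $b_i$ and $g_i$ thus take their values in $[0.9,1.1]$. Define $D_0=1$ and
\[
D_i=\one_{\A_{\min(i,I)}}\prod_{j\le i}\frac{g_j(Y_j)}{p_j(Y_j)},\qquad Q(\cdot)=\E\bigl[D_J\one\{Y\in\cdot\}\bigr].
\]

\textbf{Step 2: $\Sym Q\le(\bar p\,\nu)^{\otimes J}$.} Let $F\ge0$ be bounded, measurable and symmetric. For $0\le i\le I$, put
\[
T_i=\int F(Y_1,\ldots,Y_i,s_{i+1},\ldots,s_J)\prod_{j>i}b_{i+1}(s_j)\,\nu(\dd s_j).
\]
Fix $1\le i\le I$ and condition on $\F_{i-1}$ and $\tau_1,\ldots,\tau_{i-1}$. On $\A_{i-1}$, the event $\A_i$ reads $\tau_i\le t_*$, for a known $t_*\in[0,1/2]$. Consider the polynomial
\[
\Psi(t)=\int F(Y_1,\ldots,Y_{i-1},s_i,\ldots,s_J)\prod_{j\ge i}(b_i-tg_i)(s_j)\,\nu(\dd s_j).
\]
Then $\Psi(0)=T_{i-1}$, and $\Psi(t_*)\ge0$ because $b_i-t_*g_i\ge0$. By the symmetry of $F$,
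\[
-\Psi'(t)=k_i(1-t)^{k_i-1}\int F(Y_1,\ldots,Y_{i-1},s_i,\ldots,s_J)\,g_i(s_i)\,\nu(\dd s_i)\prod_{j>i}\frac{(b_i-tg_i)(s_j)}{1-t}\,\nu(\dd s_j).
\]
In view of \eqref{eq:update}, the conditional expectation of $D_iT_i$ equals
\[
D_{i-1}\int_0^{t_*}\{-\Psi'(t)\}\,\dd t=D_{i-1}\{\Psi(0)-\Psi(t_*)\}\le D_{i-1}T_{i-1}.
\]
Since $g_i=b_{I+1}$ for $i>I$, it follows that
\[
\int F\,\dd Q=\E[D_IT_I]\le T_0=\int F\,\dd(\bar p\,\nu)^{\otimes J},
\]
which is the claim.

\textbf{Step 3: reduction to the size of the corrections.} The affinity $\int\sqrt{\dd P\,\dd Q}$ of two finite measures increases with each of them, and does not decrease when the same Markov kernel is applied to both. By Step 2, the affinity of $\Sym P_Y$ and $(\bar p\,\nu)^{\otimes J}$ is thus at least $\E\sqrt{D_J}$. On $\A_I$, use $\sqrt{D_J}\ge1+\frac12\log D_J$ and
\[
\int p_i\log(p_i/g_i)\,\dd\nu\le\int\frac{(p_i-g_i)^2}{g_i}\,\dd\nu\le2\|g_i-p_i\|_\nu^2 .
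\]
Taking expectations, first conditionally on $\tau_1,\ldots,\tau_I$, we obtain
\begin{equation}\label{eq:Hred}
H^2\bigl(\Sym P_Y,(\bar p\,\nu)^{\otimes J}\bigr)\le2\,\PP(\A_I^c)+2\sum_{i=1}^J\E\|g_i-p_i\|_\nu^2 .
\end{equation}

\textbf{Step 4: the corrections form a martingale.} Let $c_i=b_i-q_i$ for $i\le I+1$, so that $c_1=0$. Since $(k_i-1)q_{i+1}=k_iq_i-p_i+d_i$,
\[
c_{i+1}-c_i=(\beta_i-\E\beta_i)(q_i-p_i)-\frac{d_i}{k_i-1}.
\]
These are martingale differences in $L^2(\nu)$, and the two terms on the right are orthogonal. Hence
\[
\E\|c_i\|_\nu^2\le\sum_{j<i}\frac{8\eta^2+\kappa^2}{(k_j-1)^2}\le\frac{2(8\eta^2+\kappa^2)}{k_i}.
\]
For $i\le I$ we have $g_i-p_i=c_i$. For the $k_*$ remaining indices, $\|g_i-p_i\|_\nu\le\|c_{I+1}\|_\nu+2\eta$. The sum in \eqref{eq:Hred} is therefore at most $C(\eta^2+\kappa^2)\log J$.
\end{proof}

\subsection{Preliminary results}\label{app:null}

From now on, $\nu$ is again the Gamma$(m)$ law. The moments of $(s-m)/\sqrt m$ under $\nu$ are bounded uniformly in $m$. Under $\PP_0$, the vector $X$ has the law of $N$ independent variables with law $\nu$, conditioned to have sum $M$. The next lemma is a version of the classical conditioning argument of \cite{LC1958}.

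\begin{lemma}\label{lem:null}
Let $N\ge3$.
\begin{enumerate}[label=(\alph*)]
\item Under $\PP_0$, any $l<N$ coordinates of $X$ have a density with respect to $\nu^{\otimes l}$ bounded by $C\{N/(N-l)\}^{1/2}$.
\item If $\int v\,\dd\nu=0$, then $\E_0\{\sum_{j\in\mathcal J}v(X_j)\}^2\le C|\mathcal J|\,\|v\|_\nu^2$ for every $\mathcal J\subset\{1,\ldots,N\}$.
\item Let $N\to\infty$. If $\int v_n\,\dd\nu=\int sv_n(s)\,\nu(\dd s)=0$, $\int v_n^4\,\dd\nu\le C$ and $\|v_n\|_\nu\to\sigma$, then $N^{-1/2}\sum_jv_n(X_j)$ converges in law to $\mathcal N(0,\sigma^2)$ under $\PP_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density in (a) is $\gamma_{M-lm}(M-x_1-\cdots-x_l)/\gamma_M(M)$, and Stirling's formula gives the bound. For (b), split $\mathcal J$ into two sets of size at most $2N/3$ and apply (a) to each.

For (c), fix $\vartheta\in(0,1)$ and let $l=\lfloor(1-\vartheta)N\rfloor$. Under $\nu^{\otimes l}$, Lyapunov's theorem shows that
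\[
N^{-1/2}\sum_{j\le l}v_n(x_j)\qquad\text{and}\qquad y=M^{-1/2}\sum_{j\le l}(x_j-m)
\]
converge jointly to independent centered normal variables, with variances $(1-\vartheta)\sigma^2$ and $1-\vartheta$. By the local limit theorem for Gamma densities, the density in (a) converges, uniformly in $y$, to $\vartheta^{-1/2}\exp\{-y^2/(2\vartheta)\}$. This is a bounded continuous function of $y$ alone, with mean one under the limit law. The first sum therefore has the same limit law under $\PP_0$. By (b), the terms with $j>l$ contribute a variable with second moment at most $C\vartheta+o(1)$. Let $\vartheta\to0$.
\end{proof}

Put $\ell_1=\gamma'/\gamma$ and $\ell_2=\gamma''/\gamma$, so that
\begin{equation}\label{eq:ell}
s\ell_1(s)=m-1-s,\qquad s^2\ell_2(s)=(m-1-s)^2-(m-1).
\end{equation}
For a bounded continuous function $\rho$, let $V(s)=\int_0^s(s-t)\rho(t)\,\dd t$ and
\[
\psi[\rho](s)=\frac{(\gamma V)''(s)}{\gamma(s)}=\rho(s)+2\ell_1(s)\int_0^s\rho(t)\,\dd t+\ell_2(s)\int_0^s(s-t)\rho(t)\,\dd t .
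\]
By \eqref{eq:ell},
\begin{equation}\label{eq:psibound}
|\psi[\rho](s)|\le C\{m+(s-m)^2\}\sup_{0\le t\le s}|\rho(t)|.
\end{equation}
Since $\gamma V$ and its derivative vanish at zero and decay exponentially, integration by parts gives
\begin{equation}\label{eq:orth}
\int\psi[\rho]\,\dd\nu=\int s\,\psi[\rho](s)\,\nu(\dd s)=0,\qquad
\int\frac{s^2}2\,\psi[\rho](s)\,\nu(\dd s)=\int V\,\dd\nu .
\end{equation}
Under Assumption~\ref{ass:main}, $|\rho_n|\le\rho_n(0)\le2B^2/m$. Hence $\psi_n=\psi[\rho_n]$ is bounded in $L^4(\nu)$, the sequence $\sigma_n$ is bounded, and Lemma~\ref{lem:null}(c) applies to $W_n$.

The last lemma concerns the renewal density of a Gamma random walk. Let $\overline\Gamma_r=\gamma_1+\cdots+\gamma_r$, which on $(0,\infty)$ is the survival function of the Gamma$(r)$ law, and $\overline\Gamma_0=0$.

\begin{lemma}\label{lem:renewal}
For $k\ge0$, the function $w_k=\sum_{j=1}^k\gamma_{jm}$ satisfies $\|w_k-m^{-1}\overline\Gamma_{km}\|_1\le m^2$.
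\end{lemma}

\begin{proof}
Assume $k\ge1$ and $m\ge2$, the other cases being trivial. For an $m$-th root of unity $\zeta$, let $y_\zeta=\sum_{r=1}^{km}\zeta^r\gamma_r$. Then $w_k=m^{-1}\sum_\zeta y_\zeta$ and $y_1=\overline\Gamma_{km}$. From $\gamma_1'=-\gamma_1$ and $\gamma_r'=\gamma_{r-1}-\gamma_r$, we get $y_\zeta'=(\zeta-1)y_\zeta-\zeta\gamma_{km}$, with $y_\zeta(0+)=\zeta$. Thus
\[
y_\zeta(v)=\zeta e^{(\zeta-1)v}-\zeta\int_0^ve^{(\zeta-1)(v-t)}\gamma_{km}(t)\,\dd t .
\]
For $\zeta\ne1$, this gives $\|y_\zeta\|_1\le2/(1-\Real\zeta)\le m^2$.
\end{proof}

\subsection{The spacings of a Poisson process}\label{app:poisson}

Let Assumption~\ref{ass:main} hold, let $n$ be large, and set
\[
\delta=\delta_n,\qquad K=\lceil N^{1/3}\rceil,\qquad J=N-K,\qquad L=8m\log N .
\]
Both $m$ and $L$ are $\Ot(1)$, and $\nu[L,\infty)\le2^me^{-L/2}\le N^{-3}$. Define $a(x)=f_n(x/M)-1$ for $0\le x\le M-2Km$, and $a(x)=0$ for all other real $x$. Let $\lambda=1+a$ and $\Lambda(x)=\int_0^x\lambda$. Since $f_n$ integrates to one,
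\begin{equation}\label{eq:mass}
|\Lambda(M)-M|=\Bigl|\int_{\mathbb R}a\Bigr|\le2Km\delta .
\end{equation}

Consider a Poisson process on $(0,\infty)$ with intensity $\lambda$. Let $Z_j$ be its $(jm)$-th point, $Z_0=0$, and $\F_j=\sigma(Z_1,\ldots,Z_j)$. Then $S_j=\Lambda(Z_j)$ is a random walk whose steps have law $\nu$. Given $\F_{j-1}$, the increment $Z_j-Z_{j-1}$ has density $r(Z_{j-1},\cdot)$ with respect to $\nu$, where
\begin{equation}\label{eq:r}
r(x,s)=\lambda(x+s)\,(1+A/s)^{m-1}e^{-A},\qquad A=A(x,s)=\int_x^{x+s}a .
\end{equation}
Let $Y_j=\min(Z_j-Z_{j-1},L)$ for $j\le J$, and let $\nu_L$ be the image of $\nu$ under $s\mapsto\min(s,L)$. We use the notation of Section~\ref{app:abstract} for this sequence, with reference measure $\nu_L$.

\begin{proposition}\label{prop:poisson}
We have $H^2(\Sym P_Y,(\bar p\,\nu_L)^{\otimes J})=\Ot(\delta^2+n^{-1})$ and
\[
\sup_{0<s<L}\bigl|\bar p(s)-1-N^{-1/2}\psi_n(s)\bigr|=o(N^{-1/2}).
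\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the bound $\eta$.} The conditional densities are $p_j=p(Z_{j-1},\cdot)$, where $p(x,s)=r(x,s)$ for $s<L$ and
\[
p(x,L)=\overline\Gamma_m\{L+A(x,L)\}/\overline\Gamma_m(L).
\]
We have $|A|\le\delta s$, and the hazard rate $\gamma_m/\overline\Gamma_m$ is at most one. Hence $|\log p|\le2\delta L$, and we may take $\eta=4\delta L=\Ot(\delta)$. In particular, $\eta\log J\to0$.

\textbf{Step 2: the bound $\kappa$.} Fix $s$, and let $\phi(t)=p(\Lambda^{-1}(t),s)-1$ and
\[
u_k(t)=\phi(t)+\int_0^\infty\phi(t+v)w_k(v)\,\dd v .
\]
For $0\le i<J$, the Markov property gives
\begin{equation}\label{eq:future}
\E\Bigl[\sum_{j>i}\{p_j(s)-1\}\Bigm|\F_i\Bigr]=u_{J-i-1}(S_i).
\end{equation}
The function $\overline\Gamma_{km}$, which vanishes on the negative half-line, has total variation at most $2$ on $\mathbb R$. By Lemma~\ref{lem:renewal},
\[
|u_k(t)-u_k(t')|\le2\eta\,(1+m^2+|t-t'|).
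\]
Now $d_J=0$, and for $i<J$ the variable $d_i(s)$ is $u_{J-i-1}(S_i)$ minus its conditional mean given $\F_{i-1}$. Since $S_i-S_{i-1}$ has variance $m$, we get $\kappa\le C\eta m^2=\Ot(\delta)$. The first claim follows from Theorem~\ref{thm:abstract}.

\textbf{Step 3: the average density.} Let $s<L$. We have
\[
\int_0^\infty\bigl|\overline\Gamma_{(J-1)m}(v)-\one\{v\le\Lambda(M)\}\bigr|\,\dd v=\E|S_{J-1}-\Lambda(M)|=\Ot(n^{1/2}),
\]
by \eqref{eq:mass}. Apply \eqref{eq:future} with $i=0$, then Lemma~\ref{lem:renewal} and the change of variable $v=\Lambda(x)$. This yields
\begin{equation}\label{eq:pbar}
\bar p(s)-1=\frac1{Jm}\int_0^M\lambda(x)\{r(x,s)-1\}\,\dd x+\Ot(\delta n^{-1/2}).
\end{equation}

\textbf{Step 4: second-order expansion.} On $|y|\le\delta$, the third derivative of $y\mapsto(1+y)^{m-1}e^{-sy}$ is bounded by $CL^3$. Taylor's formula at $y=A/s$ gives
\[
(1+A/s)^{m-1}e^{-A}=1+A\ell_1(s)+\tfrac12A^2\ell_2(s)+\Ot(\delta^3).
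\]
Therefore
\begin{multline*}
\lambda(x)\{r(x,s)-1\}=\bigl[a(x+s)+A\ell_1(s)\bigr]\\
+\bigl[a(x)a(x+s)+\{a(x)+a(x+s)\}A\ell_1(s)+\tfrac12A^2\ell_2(s)\bigr]+\Ot(\delta^3).
\end{multline*}
Both brackets are $\Ot(\delta)$ by \eqref{eq:ell}, and they vanish for $x\notin[-L,M]$. Their integrals over $[0,M]$ may thus be replaced by integrals over $\mathbb R$, with an error $\Ot(\delta)$.

The first bracket integrates to $\{1+s\ell_1(s)\}\int a$, which is $\Ot(K\delta)$ by \eqref{eq:mass}. By Fubini's theorem, the second integrates to $\psi[\rho_a](s)$, where
\[
\rho_a(t)=\int_{\mathbb R}a(x)a(x+t)\,\dd x=MN^{-1/2}\rho_n(t)+O(Km\delta^2).
\]
By \eqref{eq:psibound}, $\psi[\rho_a](s)=MN^{-1/2}\psi_n(s)+\Ot(K\delta^2)$ and $\psi_n(s)=\Ot(1)$. Insert these expressions into \eqref{eq:pbar} and use $M/(Jm)=1+O(K/N)$:
\[
\bar p(s)-1=N^{-1/2}\psi_n(s)+\Ot\bigl(\delta^3+\delta n^{-1/2}+n^{-7/6}\bigr).
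\]
Since $\delta^3=n^{-1/2-3\epsilon}$, the remainder is $o(N^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lan}}\label{app:main}

It suffices to work along a subsequence on which $\sigma_n\to\sigma$. Let $\mathcal L_n=\exp(W_n-\sigma_n^2/2)$. By Section~\ref{app:null}, $W_n$ converges in law to $\mathcal N(0,\sigma^2)$ under $\PP_0$.

\textbf{Step 1: flattening the density near the endpoint.} Consider the density $\tilde f_n(x)=M\lambda(Mx)/\Lambda(M)$ on $[0,1]$. By \eqref{eq:mass}, $\|\tilde f_n-f_n\|_2^2\le C\delta^2K/N$. Since $f_n\ge1/2$,
\begin{equation}\label{eq:flatten}
H^2(\PP_{f_n},\PP_{\tilde f_n})\le Cn\delta^2K/N=\Ot(n^{-2\epsilon})\longrightarrow0 .
\end{equation}
Let $t_j=X_1+\cdots+X_j$ and $t_0=0$. The usual formula for the joint density of selected order statistics, together with $\lambda(M)=1$, gives
\[
\frac{\dd\PP_{\tilde f_n}}{\dd\PP_0}
=\Bigl\{\frac M{\Lambda(M)}\Bigr\}^n\prod_{j=1}^N\lambda(t_j)\Bigl\{\frac{\Lambda(t_j)-\Lambda(t_{j-1})}{X_j}\Bigr\}^{m-1}
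=\mathfrak c_n\prod_{j=1}^Nr(t_{j-1},X_j),
\]
where $\mathfrak c_n=\{M/\Lambda(M)\}^ne^{\Lambda(M)-M}$. By \eqref{eq:mass}, $\Lambda(M)-M=o(\sqrt M)$, so $\mathfrak c_n\to1$. Let $\widetilde R_n$ be the average of this likelihood ratio over the permutations of the first $J$ coordinates.

\textbf{Step 2: comparison with a product.} The event
\[
\mathcal E_n=\Bigl\{t_J\ge M-2Km,\ \max_{j\le J}X_j<L\Bigr\}
\]
is invariant under these permutations. Lemma~\ref{lem:null}(b) with $v(s)=s-m$, and Lemma~\ref{lem:null}(a) with $l=1$, show that $\PP_0(\mathcal E_n^c)\le C/(Km)+CN^{-2}\to0$.

On $\mathcal E_n$, the factors $r(t_{j-1},X_j)$ with $j>J$ equal one. Hence $\widetilde R_n=\mathfrak c_n\bar r(X_1,\ldots,X_J)$ on $\mathcal E_n$, where $\bar r$ is the density of $\Sym P_Y$ with respect to $\nu_L^{\otimes J}$. The measures $\nu_L$ and $\nu$ agree on $(0,L)$. Lemma~\ref{lem:null}(a) with $l=J$ and Proposition~\ref{prop:poisson} thus give
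\begin{equation}\label{eq:compare}
\E_0\Bigl[\one_{\mathcal E_n}\Bigl\{\bar r(X_1,\ldots,X_J)^{1/2}-\prod_{j\le J}\bar p(X_j)^{1/2}\Bigr\}^2\Bigr]
\le C\Bigl(\frac NK\Bigr)^{1/2}\Ot(\delta^2+n^{-1})\longrightarrow0 .
\end{equation}
The choice of $K$ balances \eqref{eq:flatten} and \eqref{eq:compare}.

\textbf{Step 3: expansion of the product.} Let $u(s)=\bar p(\min(s,L))-1$ and $e=u-N^{-1/2}\psi_n$. Both functions are centered under $\nu$. We have $\|e\|_\nu=o(N^{-1/2})$. On $(0,L)$ this is Proposition~\ref{prop:poisson}. On $[L,\infty)$ it follows from $\nu[L,\infty)\le N^{-3}$, $|u|\le\eta$, and the bound on $\psi_n$ in $L^4(\nu)$. Since $K/N\to0$, Lemma~\ref{lem:null}(b) gives
\[
\sum_{j\le J}u(X_j)=W_n+o_{\PP_0}(1).
\]
The same lemma, applied to $\psi_n^2-\sigma_n^2$, shows that $N^{-1}\sum_{j\le J}\psi_n^2(X_j)=\sigma_n^2+o_{\PP_0}(1)$. Moreover $\E_0\sum_je^2(X_j)\le CN\|e\|_\nu^2\to0$, so that
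\[
\sum_{j\le J}u^2(X_j)=\sigma_n^2+o_{\PP_0}(1).
\]
Finally, $\max_{j\le J}|u(X_j)|\le\eta\to0$. Expanding the logarithm, we find
\[
\sum_{j\le J}\log\{1+u(X_j)\}=W_n-\sigma_n^2/2+o_{\PP_0}(1).
\]
With \eqref{eq:compare} and the tightness of $\mathcal L_n$, this proves that $\widetilde R_n-\mathcal L_n\to0$ in $\PP_0$-probability.

\textbf{Step 4: full symmetrization.} The variables $\widetilde R_n\ge0$ have mean one and converge in law to $\exp\{\mathcal N(-\sigma^2/2,\sigma^2)\}$, which also has mean one. They are therefore uniformly integrable. For every fixed $v>0$,
\[
\E_0|\widetilde R_n-\min(\mathcal L_n,v)|\le\E_0(\widetilde R_n-v)_++o(1).
\]
Averaging over all permutations is a contraction of $L^1(\PP_0)$. It fixes $\min(\mathcal L_n,v)$ and maps $\widetilde R_n$ to $R_{\tilde f_n}$. Also, $\E_0|R_{f_n}-R_{\tilde f_n}|\to0$ by \eqref{eq:flatten}. Consequently,
\[
\lim_{v\to\infty}\limsup_{n}\ \E_0|R_{f_n}-\min(\mathcal L_n,v)|=0 .
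\]
Since $\log\mathcal L_n$ is tight, $\log R_{f_n}-\log\mathcal L_n\to0$ in $\PP_0$-probability. Contiguity and the limit law of $W_n$ under $\PP_{f_n}$ follow from \eqref{eq:R} and Le Cam's first and third lemmas \cite[Chapter~6]{vdV1998}. \qed

\subsection{Proofs for the optimal tests}\label{app:cor}

Let $\chi=\psi[1]$, that is, $\chi(s)=\{s^2-2(m+1)s+m(m+1)\}/2$. By \eqref{eq:orth} and the identity $\sum_jX_j=Nm$,
\begin{equation}\label{eq:chi}
\|\chi\|_\nu^2=\frac{m(m+1)}2,\qquad
\int\psi_n\chi\,\dd\nu=\int V_n\,\dd\nu,\qquad
G_n=\frac1{\sqrt N}\sum_{j=1}^N\frac{\chi(X_j)}{\|\chi\|_\nu}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:envelope}]
By \eqref{eq:chi}, $|\mu_n|\le\sigma_n$. Pass to a subsequence on which $\sigma_n\to\sigma$ and $\mu_n\to\mu$. As in Step~4 above, $R_n=R_{f_n}$ is uniformly integrable. If $\sigma=0$, then $R_n\to1$ in $L^1(\PP_0)$, and \eqref{eq:envelope} follows from \eqref{eq:R}.

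Let $\sigma>0$, $k=\exp(\sigma z-\sigma^2/2)$ and $\varphi_n^\circ=\one\{R_n>k\}$. By Theorem~\ref{thm:lan}, $\varphi_n^\circ$ and $\varphi_n^*$ agree with probability tending to one under both hypotheses. Their size tends to $\alpha$ and their power to $\Phi(\sigma-z)$. For any symmetric test,
\[
\E_{f_n}\varphi_n^\circ-\E_{f_n}\varphi_n
=\E_0\bigl[|\varphi_n^\circ-\varphi_n|\,|R_n-k|\bigr]+k\,(\E_0\varphi_n^\circ-\E_0\varphi_n).
\]
The last term has a non-negative lower limit, which proves \eqref{eq:envelope}. If $\varphi_n$ attains the bound, the first term on the right tends to zero. The limit law of $R_n$ has no atom at $k$, so $\E_0|\varphi_n^\circ-\varphi_n|\to0$.

Finally, apply Lemma~\ref{lem:null}(c) to the linear combinations of $\psi_n$ and $\chi/\|\chi\|_\nu$. Under $\PP_0$, the pair $(G_n,W_n)$ is asymptotically centered normal, with variances $1$ and $\sigma^2$ and covariance $\mu$. By Le Cam's third lemma, $G_n$ converges in law to $\mathcal N(\mu,1)$ under $\PP_{f_n}$.
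\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:greenwood}]
Assumption~\ref{ass:main} holds with any $\epsilon\in(0,1/12-c)$. Extend $h_n$ by zero. By compactness,
\[
\Delta_n:=\sup_{0\le v\le1/N}\|h_n(\cdot+v)-h_n\|_2\longrightarrow0 .
\]
For $t\ge0$, the triangle inequality gives
\[
0\le\rho_n(0)-\rho_n(t)=\frac12\Bigl(\frac N{nm}\Bigr)^{1/2}\|h_n(\cdot+t/M)-h_n\|_2^2\le\frac{\Delta_n^2}m\Bigl(1+\frac tm\Bigr)^2 .
\]
By \eqref{eq:psibound}, $\|\psi_n-\rho_n(0)\chi\|_\nu\le C\Delta_n^2\to0$. Thus $\sigma_n$ and $\mu_n$ both differ by $o(1)$ from
\[
\rho_n(0)\|\chi\|_\nu=\Bigl(\frac Mn\Bigr)^{1/2}\Bigl(\frac{m+1}{2m}\Bigr)^{1/2}\|h_n\|_2^2 ,
\]
and $W_n=\sigma_nG_n+o_{\PP_0}(1)$ by Lemma~\ref{lem:null}(b). All the claims now follow from Theorem~\ref{thm:lan} and Corollary~\ref{cor:envelope}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Here $\gamma(s)=e^{-s}$. For $\omega\ne0$, the function $\rho(t)=\cos(\omega t)$ has $V(s)=\{1-\cos(\omega s)\}/\omega^2$, so that $\int V\,\dd\nu=1/(1+\omega^2)$ and
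\[
\psi^{\omega}(s):=\psi[\cos(\omega\,\cdot)](s)=\omega^{-2}\bigl[1-\Real\{(1-\mathrm i\omega)^2e^{\mathrm i\omega s}\}\bigr].
\]
Using $\int e^{\mathrm i\omega s}\nu(\dd s)=(1-\mathrm i\omega)^{-1}$, we get
\[
\|\psi^\omega\|_\nu^2=\frac1{\omega^4}\Bigl\{-1+\frac{(1+\omega^2)^2}2+\frac12\Real\frac{(1-\mathrm i\omega)^4}{1-2\mathrm i\omega}\Bigr\}=\frac{1+2\omega^2}{1+4\omega^2}\le1 .
\]

(i) By Plancherel's theorem, $\rho_n(t)=\int\cos(\omega t)\,\mathfrak s_n(\omega)\,\dd\omega$ for a function $\mathfrak s_n\ge0$ with integral $\rho_n(0)$. By linearity, $\psi_n=\int\psi^\omega\,\mathfrak s_n(\omega)\,\dd\omega$. Minkowski's inequality gives
\[
\sigma_n\le\rho_n(0)=\sqrt{n+1}\,\|f_n-1\|_2^2 ,
\]
and \eqref{eq:envelope} concludes.

(ii) The functions $\rho_n$ are uniformly bounded and converge pointwise to $\theta^2\cos(\omega t)$. By \eqref{eq:psibound} and dominated convergence, $\psi_n\to\theta^2\psi^\omega$ in $L^2(\nu)$, which gives the two limits. The inequality between them is strict because
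\[
(1+2\omega^2)(1+\omega^2)^2=1+4\omega^2+5\omega^4+2\omega^6>1+4\omega^2 . \qedhere
\]
\end{proof}

\end{document}
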